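\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\str}{\operatorname{str}}

\title{Towards $Wb\overline b+{}$jets at NLO with exact color and
helicity sums at single-exponential cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We give an algorithm for the $\mathcal O(\alpha_s)$ virtual
corrections to the production of a $W$ boson, a massive $b\overline b$
pair and any number of partons, summed exactly over $SU(3)$ colors and
helicities. For $qg\to Wb\overline bq'$ with additional gluons, $n$
gluons in total, it needs $O(n^3\,20^n)$ arithmetic operations and
$O(4^n)$ one-loop integrals with at most four propagators. At fixed
helicities the base drops from $20$ to $12$. By comparison,
diagrammatic methods have factorial cost, and a separate color-dressed
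reduction for each external state handles of order $64^n$ box
coefficients. Run backwards, the algorithm returns all $16^n$ one-loop
color and helicity amplitudes within the same bound. The method extends
to any number of quark lines. Our results are proved operation counts.
We report no implementation.}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

A $W$ boson accompanied by bottom quarks and light jets is a major
background in studies of the top quark and of associated Higgs
production. The next-to-leading order (NLO) corrections to
$Wb\overline b$ production are large, because the channel
$qg\to Wb\overline bq'$ first opens at that order~\cite{FRW}. Reliable
predictions therefore need one-loop amplitudes with extra partons.

Reina and Schutzmeier~\cite{RS} computed the virtual corrections to
this channel with full bottom-mass dependence. Their automatized
diagrammatic method gives the interference with the Born amplitude,
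summed over all colors and spins. Since then $Wb\overline b+j$ has been
matched to parton showers~\cite{LOT}, NLO predictions have reached
three light jets~\cite{AFIS}, and $Wb\overline b$ production has been
computed at NNLO with approximate two-loop
amplitudes~\cite{HPPZ,BDKMRS}. In this paper we address the cost of the
summed interference of Ref.~\cite{RS} when the number $n$ of gluons is
arbitrary.

Existing methods follow two strategies. The first works with Feynman
diagrams, ordered amplitudes or color-flow structures. It includes
Ref.~\cite{RS}, \texttt{OpenLoops}~\cite{OL,OTF} and
\texttt{Recola}~\cite{Recola}. The sums are exact, but the number of
these objects grows factorially with $n$. The second is the
color-dressed unitarity method of Giele, Kunszt and Winter~\cite{GKW}.
Its cost is exponential for one assignment of external states, and the
sum over states is sampled. Up to powers of $n$, an exact sum along
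these lines involves $16^n$ assignments with $4^n$ box coefficients
each. Exact color sums have recently advanced at tree level: a
recursion in multiplet bases scales as $O(17^n)$ at fixed
helicities~\cite{BFS}, and further methods and benchmarks are given in
Refs.~\cite{FHS,Charg}. Polynomial cost is not expected even there,
since the permanent reduces to the full color sum~\cite{YZhang}.

In this work we show that the number $\sigma$ of states of a gluon and
the factor $4$ from the box integrals can be made to add instead of
multiply. The exact one-loop sum then costs $(\sigma+4)^n$ rather than
$(4\sigma)^n$, up to a power of $n$. We know of no earlier algorithm
for this quantity with a base below $4\sigma$.

The closest earlier work is that of Buccioni, Pozzorini and
Zoller~\cite{OTF}. From them we take the idea of starting an open
loop~\cite{vH,OL} with the conjugate Born amplitude, and of summing
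states and reducing the integrand after each vertex. We also use
integrand reduction~\cite{OPP,EGKM} by polynomial
division~\cite{Zhang,MMOP}, a pentagon numerator proportional to
$\mu^2$~\cite{Samurai}, the marking of one propagator as in single-cut
methods~\cite{BM}, and the fast subset convolution of Bj\"orklund,
Husfeldt, Kaski and Koivisto~\cite{BHKK}. Our contribution is a
recursion that merges all diagrams and color structures, remembers only
three subsets of the legs absorbed so far, and turns each vertex
insertion into a transposed subset convolution.

Section~\ref{sec:strategy} fixes the representation of the amplitude.
Section~\ref{sec:reduction} reduces the integrand, and
section~\ref{sec:recursion} gives the recursion and counts its
operations. The result is stated in section~\ref{sec:result}, and
section~\ref{sec:conclusions} concludes.

\section{General strategy}
\label{sec:strategy}

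We work in Feynman gauge in $d=4-2\epsilon$ dimensions, with three
colors and a fixed list of quark flavors. The masses of the internal
fields are $m_f$, where $f$ runs over a fixed finite set. A subprocess
has $N\ge5$ legs, labeled by $\Omega=\{1,\dots,N\}$. They are gluons,
quarks (a term that includes antiquarks) and one $W$ boson, which
couples to a light-quark line. The momenta $p_i$ are incoming, on shell
and four-dimensional, and $q_S=\sum_{i\in S}p_i$.

Leg $i$ has $\sigma_i$ states. If all colors and spins are summed,
$\sigma_i$ is $16$ for a gluon, $6$ for a quark and $3$ for the $W$
boson. With $a=(a_1,\dots,a_N)$ an assignment of states, the quantity
computed in Ref.~\cite{RS} is
\begin{equation}
 \Gamma=\operatorname{Re}\sum_a\M^{(1)}(a)\,\M^{(0)}(a)^* .
 \label{eq:Gamma}
\end{equation}
Here $\M^{(1)}$ is the unrenormalized one-loop amplitude without
external self-energies, needed through $\mathcal O(\epsilon^0)$.

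To treat all states at once, we multiply the wave function of leg $i$
in state $u$ by a variable $x_{i,u}$, as in the perturbiner
method~\cite{RoSe}. Two variables anticommute if both belong to quarks,
and commute otherwise. We impose $x_{i,u}x_{i,v}=0$ and call the
resulting algebra $\A$. It has a basis of monomials with at most one
variable per leg, ordered by leg. The legs that occur form the
\emph{support} of a monomial, and their number is its degree.
Amplitudes are elements of degree $N$, and all Fermi signs follow from
the product in $\A$. We compute
\begin{equation}
 \beta(\M^{(1)})=\sum_a\beta(a)\,\M^{(1)}(a)
\end{equation}
for an arbitrary linear functional $\beta$ on the elements of degree
$N$. The choice $\beta(a)=\M^{(0)}(a)^*$ gives $\Gamma$.

Let $J_A$ be the color-dressed Berends--Giele current~\cite{BG} with
support $A$. We set $J_A=0$ for $|A|\ge N-1$, which removes the
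external self-energies. A vertex on the loop absorbs a nonempty set $A$
of legs, through one current if it is cubic and through two if it is
quartic. Let $W_A^f(k)$ be the numerator of a loop propagator of mass
$m_f$ and momentum $k$, times the next vertex, which absorbs $A$. This
is a square matrix of fixed size with entries in $\A$. It acts on all
components of the gluon, ghost and quark fields, color included. It has
degree at most one in $k$, because a quark propagator is always
followed by a vertex without momentum dependence. Diagrams with a
single loop propagator are scaleless or vanish by color, so we set
$W^f_\Omega=0$.

Let $l$ be the four-dimensional part of the loop momentum $\ell$, and
write $\ell^2=l^2-\mu^2$. A \emph{line} is a pair $(S,f)$, with
denominator $D_{S,f}=(\ell+q_S)^2-m_f^2$. Expanding the supertrace of
the logarithm of the fluctuation operator gives the Feynman rules in
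the form
\begin{equation}
 \M^{(1)}=\sum_{r}\frac1r\sum_{(A_j,f_j)}\int_\ell\,
 \str\prod_{j=1}^r\frac{W^{f_j}_{A_j}(l+q_{S_j})}{D_{S_j,f_j}}
 +R_2+\mathcal O(\epsilon),
 \qquad S_j=\bigcup_{i<j}A_i .
 \label{eq:amp}
\end{equation}
The inner sum runs over ordered partitions $(A_1,\dots,A_r)$ of
$\Omega$ and over all mass labels. Signs and factors of $i$ are
absorbed in $W$ and in the measure, which also contains a factor $1/2$
for the two orientations of the loop.

The numerators in eq.~\eqref{eq:amp} are four-dimensional. We use the
known result that the omitted part $R_2$ is a sum of tree diagrams with
one insertion of a local vertex with at most four
legs~\cite{OPPrat,DGPP}. No further terms of infrared origin arise in
diagrams without external self-energies~\cite{BDDP}.

We call a sequence $(A_j,f_j)$, taken up to cyclic rotation, a
\emph{diagram}. The line with $S=\emptyset$ is the \emph{root} of the
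sequence. Since the sets $A_j$ are distinct, a diagram with $r$ lines
appears exactly $r$ times in eq.~\eqref{eq:amp}, once rooted at each
line. By cyclicity of the supertrace, these $r$ integrands agree after
a shift of $l$.

A \emph{pentagon} is any set of five lines that divides the legs into
five nonempty blocks, with any masses from the list. A phase-space
point is \emph{generic} if it lies on no tree-level pole or Landau
singularity other than the permanent soft and collinear ones, and if
every pentagon, with offsets $q_j$ and masses $m_j$, satisfies
\begin{equation}
 \det\big[(q_i-q_1)\cdot(q_j-q_1)\big]_{i,j=2}^{5}\neq0,
 \qquad
 \det Y\neq0,\qquad Y_{ij}=m_i^2+m_j^2-(q_i-q_j)^2 .
 \label{eq:generic}
\end{equation}
These conditions exclude only a set of measure zero. Indeed, fix the
invariant masses of the five blocks. The five invariants
$s_1,\dots,s_5$ of pairs of adjacent blocks can still take arbitrary
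complex values. As polynomials in the $s_j$, the two determinants have
the same leading parts as for a massless pentagon. For the first this
is the Gram determinant of four independent massless momenta, and for
the second it is $-2s_1s_2s_3s_4s_5$. Neither vanishes identically. The
claim follows because the complex on-shell variety is irreducible and
the physical phase space is Zariski dense in it.

\section{Reduction of the loop integrand}
\label{sec:reduction}

The cost of the recursion depends on how many denominators an open loop
has to remember. In this section we show that the root and three others
suffice. The phase-space point is generic throughout.

\paragraph{Homogeneous variables}

We introduce $y=(y_0,l,\rho)\in\mathbb C^6$, and recover the physical
integrand at $y_0=1$, $\rho=\ell^2$. Denominators and numerators become
linear forms,
\begin{equation}
 D_{S,f}=\rho+2\,l\cdot q_S+(q_S^2-m_f^2)\,y_0,
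 \qquad
 W_A^f(l+q_S)=\sum_{\alpha}z_\alpha(S)\,W_A^{f,\alpha},
 \label{eq:linear}
\end{equation}
where $z(S)=(y_0,\,l+q_Sy_0)$ has five components. The matrices
$W_A^{f,\alpha}$ depend on neither $y$ nor $S$. We also define the
quintic form
\begin{equation}
 G=y_0^3\,(l^2-\rho\,y_0),
\end{equation}
which equals $\mu^2$ in the physical integrand. A shift of the loop
momentum acts as $l\to l+qy_0$ and
$\rho\to\rho+2\,l\cdot q+q^2y_0$. It leaves $y_0$ and $G$ invariant.

For a pentagon, the first condition in eq.~\eqref{eq:generic} implies
that its five denominators and $y_0$ form a basis of the linear forms.
The denominators thus have a unique common zero $y_*$ with $y_0=1$. Let
$\kappa=G(y_*)$. At $y_*$ the vectors $k_j=l+q_j$ satisfy
$k_j^2=m_j^2+\kappa$, so that $2k_i\cdot k_j=Y_{ij}+2\kappa$. Five
four-vectors have a singular Gram matrix. Since $\det Y\ne0$, it
follows that
\begin{equation}
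 G(y_*)\neq0 .
 \label{eq:kappa}
\end{equation}
Because $N\ge5$, any set of at most five lines of a diagram can be
completed to a pentagon by splitting blocks. In particular, its
denominators are linearly independent.

\paragraph{Normal forms}

Let $c$ be a set of $k$ lines of a diagram, with $1\le k\le4$, and let
$D_c$ be the product of their denominators. Complete the $k-1$ forms
$l\cdot(q_j-q_1)$ to a basis of the linear forms in $l$ by adding $5-k$
Cartesian components of $l$. Take the first possible choice in
lexicographic order, so that it depends only on the span of the
$q_j-q_1$. A \emph{normal form} for $c$ is a homogeneous polynomial of
degree $k$ in $y_0$ and these components. For $c=\emptyset$ it is a
constant.

Normal forms have at most ten coefficients, and shifts map them to
normal forms. Their variables are coordinates on the subspace
$V_c\subset\mathbb C^6$ where all denominators of $c$ vanish.

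\begin{lemma}
\label{lem:div}
Let $c$ be a set of $k\le5$ lines of a diagram, and let $P$ be a form
of degree $k$. With a bounded number of operations one can write
\begin{equation}
 \frac{P}{D_c}=\sum_{c'\subseteq c,\ |c'|\le4}\frac{N_{c'}}{D_{c'}}
 +e\,\frac{G}{D_c},
\end{equation}
where the $N_{c'}$ are normal forms and the constant $e$ is zero unless
$k=5$. The output is linear in $P$.
\end{lemma}

\begin{proof}
For $1\le k\le4$, expand $P$ in the denominators of $c$ and the
variables of its normal forms. The monomials without a denominator
make up $N_c$. For $k=5$, expand $P$ and $G$ in the five denominators
and $y_0$. By eq.~\eqref{eq:kappa}, the choice $e=P(y_*)/G(y_*)$
removes the monomial $y_0^5$ from $P-eG$. In both cases every remaining
monomial contains a denominator. Canceling it leaves a form of degree
$k-1$ over $k-1$ lines, and we proceed by induction.
\end{proof}

\begin{lemma}
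\label{lem:unique}
The integrand $F$ of a diagram with set of lines $L$ can be written as
\begin{equation}
 F=\sum_{c\subseteq L,\ |c|\le4}\frac{N_c}{D_c}
 +G\sum_{c\subseteq L,\ |c|\ge5}\frac{P_c}{D_c},
 \label{eq:decomp}
\end{equation}
where $N_c$ is a normal form and $P_c$ is a form of degree $|c|-5$ in
$(y_0,l)$. The $N_c$ with $c\ne\emptyset$ are unique.
\end{lemma}

\begin{proof}
Multiply the factors $W/D$ one at a time, working entry by entry. A new
factor turns $N_c/D_c$ into a form of degree $|c|+1\le5$ over $|c|+1$
lines, to which Lemma~\ref{lem:div} applies. It turns a term of the
second sum into another such term, because $W$ does not contain $\rho$.
This proves existence.

For uniqueness, suppose that the right-hand side of
eq.~\eqref{eq:decomp} vanishes, and that $c\ne\emptyset$ is maximal
under inclusion among the sets with $N_c\ne0$. Multiply by $D_L$ and
restrict to $V_c$. A term $N_{c'}D_{L\setminus c'}$ vanishes there
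unless $c'\supseteq c$, and $N_{c'}=0$ if $c'\supsetneq c$. Hence
\begin{equation}
 N_c\,D_{L\setminus c}=G\,Q\qquad\text{on }V_c
\end{equation}
for some polynomial $Q$.

Complete $c$ to a pentagon. Its point $y_*$ lies in $V_c$, so $G$ is a
nonzero quintic on $V_c$. For a line $v\in L\setminus c$, the form
$D_v$ is nonzero on $V_c$ by linear independence. Completing
$c\cup\{v\}$ to a pentagon gives a point of $V_c$ with $D_v=0$ and
$G\ne0$, so $D_v$ does not divide $G$ there. By unique factorization,
$G$ divides $N_c$ on $V_c$. But $N_c$ has degree at most four. It
therefore vanishes on $V_c$, and hence identically, which is a
contradiction.
\end{proof}

\paragraph{Terms that can be discarded}

The term $c=\emptyset$ in eq.~\eqref{eq:decomp} is scaleless. For the
second sum we use the dimension shift~\cite{BeMo}
\begin{equation}
 \int\frac{d^d\ell}{\pi^{d/2}}\,\frac{\mu^2P_c(l)}{D_c}
 =-\epsilon\int\frac{d^{d+2}\ell}{\pi^{d/2+1}}\,\frac{P_c(l)}{D_c}.
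\end{equation}
The integral on the right has ultraviolet degree at most
$6+(|c|-5)-2|c|<0$. As usual, it has no soft or collinear divergence in
six dimensions. The second sum is thus $\mathcal O(\epsilon)$. All
rational terms other than $R_2$ are contained in the $d$-dimensional
integrals of the first sum.

We can also discard every term in which the root has been canceled. A
change of root is a shift, and a shift preserves the form of
eq.~\eqref{eq:decomp}. By Lemma~\ref{lem:unique}, the integral
$I_c=\int_\ell N_c/D_c$ of a given diagram is then the same for every
root. The contribution of that diagram is
\begin{equation}
 \sum_{1\le|c|\le4}I_c=\sum_{v\in L}\ \sum_{c\ni v,\ |c|\le4}\frac{I_c}{|c|},
\end{equation}
and in the inner sum we may take $v$ as the root.

A \emph{rooted chain} is a set of lines
\begin{equation}
 c=\{(\emptyset,f_0),(T_1,f_1),\dots,(T_{k-1},f_{k-1})\},\qquad
 \emptyset\subsetneq T_1\subsetneq\dots\subsetneq T_{k-1}\subsetneq\Omega,
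 \qquad k\le4 .
\end{equation}
There are $O(4^N)$ of them. Pairs of a diagram and one of its lines are
exactly the sequences in eq.~\eqref{eq:amp}. We conclude that
\begin{equation}
 \beta(\M^{(1)})=\sum_{c\text{ rooted chain}}\frac1{|c|}
 \int_\ell\frac{\mathcal N_c}{D_c}+\beta(R_2)+\mathcal O(\epsilon).
 \label{eq:master}
\end{equation}
Here $\mathcal N_c$ is the sum of $\beta(N_c)$ over all sequences that
contain $c$, \emph{without} the weight $1/r$. It is a polynomial in $l$
of degree at most $|c|$.

\section{Characteristics of the recursion}
\label{sec:recursion}

We now compute all $\mathcal N_c$ together. We count arithmetic
operations on complex numbers. Constants in $O(\cdot)$ depend on the
field content, but not on $N$ or the phase-space point.

\paragraph{Products of currents}

For $U\subseteq\Omega$, let $\A_U$ be the subalgebra generated by the
legs in $U$, and set
\begin{equation}
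 \omega(U)=\prod_{i\in U}\omega_i,\qquad
 \omega_i=\begin{cases}\sigma_i+1&\text{for a boson,}\\
 2\sigma_i+1&\text{for a quark.}\end{cases}
\end{equation}
Note that $\dim\A_U\le\omega(U)$. The algebra acts on linear
functionals by $(\phi\cdot g)(h)=\phi(gh)$, and
$(\phi\cdot g)\cdot g'=\phi\cdot(gg')$. The next lemma adapts the
ranked transform of Ref.~\cite{BHKK} to legs with several states. The
underlying identity for one boson is due to Strassen~\cite{Strassen}.

\begin{lemma}
\label{lem:conv}
Let $g\in\A_U$ be homogeneous of degree $t$. The product $gh$, for $h$
of degree $u$, costs $O(N\omega(U))$ operations. So does $\phi\cdot g$,
for a functional $\phi$ on the elements of degree $t+u$.
\end{lemma}

\begin{proof}
Define a second product on the same basis by replacing the relation for
each boson with $x_{i,v}x_{i,w}=\delta_{vw}x_{i,v}$. The two products
agree on monomials that share no boson. If they share a boson, the
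original product is zero, while the new one is zero or has degree below
$t+u$. Thus $gh$ is the part of degree $t+u$ of the new product.

For one boson, the change of coordinates
\begin{equation}
 \gamma_0+\sum_v\gamma_vx_{i,v}\ \longmapsto\
 (\gamma_0,\ \gamma_0+\gamma_1,\ \dots,\ \gamma_0+\gamma_{\sigma_i})
\end{equation}
makes the new product componentwise. Let $Z$ be the tensor product of
these maps over the bosons in $U$. Applied one leg at a time, $Z$,
$Z^{-1}$ and their transposes cost $O(N\dim\A_U)$ operations.

In the new coordinates, multiplication by $g$ is a matrix $\Delta_g$
that is diagonal in the bosonic indices. For each quark there are
$2\sigma_i+1$ possibilities: it is absent, or it occurs in exactly one
of the two factors in one of its states. So $\Delta_g$ has at most
$\omega(U)$ nonzero entries, each equal up to a sign to a component of
$Zg$. With $\pi_u$ the projector on degree $u$, the map $h\mapsto gh$
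is $\pi_{t+u}Z^{-1}\Delta_gZ\pi_u$. The map $\phi\mapsto\phi\cdot g$ is
its transpose. Both have the stated cost.
\end{proof}

This provides all tree-level input. A momentum factor or a propagator
multiplies each monomial by a number that depends on its support. Apart
from such factors, the currents of a given degree are sums of $O(N)$
products of lower-degree elements of $\A$. For the quartic vertex we
store the products of two currents as intermediate results. Hence all
$J_A$, all $W_A^{f,\alpha}$ and $\M^{(0)}$ cost $O(N^3\omega(\Omega))$
operations. The same recursion, taken to first order in an extra
vertex, gives $R_2$ and any ultraviolet counterterms at the same cost.

\paragraph{Open loops}

Define matrices of functionals by
\begin{equation}
 O_\emptyset=\beta\,\mathbf 1,\qquad
 O_S=\sum_{S'\subsetneq S}\sum_f
 O_{S'}\cdot\frac{W^f_{S\setminus S'}(l+q_{S'})}{D_{S',f}} .
 \label{eq:open}
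\end{equation}
The entries of $O_S$ are nonzero only on monomials with support
$\Omega\setminus S$. In other words, the states of the absorbed legs
have already been summed. By induction, $\str O_\Omega$ is $\beta$
applied to the sum of the integrands of all sequences, without the
weight $1/r$.

We write $\simeq$ for equality up to terms of the second sum in
eq.~\eqref{eq:decomp} and terms without the root denominator. Later
factors in eq.~\eqref{eq:open} never restore the root, so such terms
only generate further terms of these two kinds. They can be dropped as
soon as they appear. For $S\ne\emptyset$ we store
\begin{equation}
 O_S\simeq\sum_{c}\frac{O_{S,c}}{D_c},
\end{equation}
where $O_{S,c}$ is a normal form and $c$ runs over the rooted chains
whose largest set $T_c$ is a proper subset of $S$. Put
$U_c=\Omega\setminus T_c$. For $s=0,1,\dots,N-1$ we perform two steps.

\begin{enumerate}
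\item \emph{Division.} For every $S$ with $|S|=s$, and every $f$ and
$\alpha$, apply Lemma~\ref{lem:div} to each stored term to obtain
\begin{equation}
 \frac{z_\alpha(S)}{D_{S,f}}\,O_S\simeq
 \sum_{c:\ T_c\subseteq S}\frac{X^{f,\alpha}_{S,c}}{D_c},
\end{equation}
with normal forms $X^{f,\alpha}_{S,c}$. For $s=0$ the input is
$O_\emptyset$.

\item \emph{Attachment.} For every rooted chain $c$ and every
$t=1,\dots,N-s$, use Lemma~\ref{lem:conv} in $\A_{U_c}$ to compute
\begin{equation}
 \sum_{f,\alpha}
 \Bigg(\sum_{S\supseteq T_c,\ |S|=s}X^{f,\alpha}_{S,c}\Bigg)\cdot
 \Bigg(\sum_{A\subseteq U_c,\ |A|=t}W_A^{f,\alpha}\Bigg).
 \label{eq:attach}
\end{equation}
For each $S''$ of size $s+t$, add the component with support
$\Omega\setminus S''$ to $O_{S'',c}$.
\end{enumerate}

The first bracket in eq.~\eqref{eq:attach} is a functional on the
elements of $\A_{U_c}$ of degree $N-s$. Its terms have different
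supports, so forming the sum loses no information. The product
$X^{f,\alpha}_{S,c}\cdot W_A^{f,\alpha}$ vanishes if $A$ meets $S$, and
otherwise has support $\Omega\setminus(S\cup A)$. The two steps
therefore reproduce exactly the terms of eq.~\eqref{eq:open} with
$|S'|=s$. Each $O_S$ is complete before it is used.

For a single sequence, these operations are those in the existence
proof of Lemma~\ref{lem:unique}. They are linear, and so
\begin{equation}
 \mathcal N_c=\str O_{\Omega,c}.
\end{equation}
The attachment step is a convolution because the $W_A^{f,\alpha}$ know
nothing about the chain or the earlier legs. All dependence on the
position in the loop is handled in the division step.

\paragraph{Operation count}

Up to boundedly many mass labels, a rooted chain is fixed by three
nested sets $T_1\subseteq T_2\subseteq T_3=T_c$. Shorter chains
correspond to equalities. Each leg lies in $T_1$, in
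$T_2\setminus T_1$, in $T_3\setminus T_2$ or in $U_c$. Hence
\begin{equation}
 \sum_c\omega(U_c)=O(\Pi),\qquad
 \Pi=\prod_{i\in\Omega}(3+\omega_i)
 =\prod_{\text{bosons}}(\sigma_i+4)\prod_{\text{quarks}}(2\sigma_i+4).
 \label{eq:Pi}
\end{equation}
For fixed $c$, the $O_{S,c}$ for all $S$ together contain
$O(\dim\A_{U_c})$ numbers. The division step performs a bounded amount
of work per stored number, so its total cost is $O(\Pi)$. The
attachment step calls Lemma~\ref{lem:conv} a bounded number of times
for each $c$ and each of the $O(N^2)$ pairs $(s,t)$. Its total cost is
$O(N^3\Pi)$. This also covers the tree-level input, since
$\omega(\Omega)\le\Pi$.

\section{Result for $Wb\overline b+{}$partons}
\label{sec:result}

\begin{theorem}
Consider any subprocess of section~\ref{sec:strategy}, with exact quark
masses, at a generic phase-space point. Let $\Pi$ be given by
eq.~\eqref{eq:Pi}. Each of the following can be computed through
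$\mathcal O(\epsilon^0)$, including all rational terms, with
$O(N^3\Pi)$ arithmetic operations and $O(4^N)$ tensor integrals with at
most four propagators and rank at most four:
\begin{enumerate}
\item[(i)] the summed interference $\Gamma$ of eq.~\eqref{eq:Gamma};
\item[(ii)] the complete list of one-loop amplitudes $\M^{(1)}(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), compute $\M^{(0)}$ and set $\beta(a)=\M^{(0)}(a)^*$.
Section~\ref{sec:recursion} gives all $\mathcal N_c$ and $\beta(R_2)$
within the bound. Equation~\eqref{eq:master} then requires $O(4^N)$
integrals and as many further operations.

For (ii), treat the kinematics and the Laurent coefficients of the
integrals as constants. Each of the three Laurent coefficients of
$\beta(\M^{(1)})$ is then a linear function of the numbers $\beta(a)$,
computed with $O(N^3\Pi)$ operations. The theorem of Baur and
Strassen~\cite{BS} states that a rational function computed with $K$
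operations can be computed together with all its first partial
derivatives with $O(K)$ operations, by traversing the computation
backwards. The derivatives with respect to the $\beta(a)$ are the
Laurent coefficients of the $\M^{(1)}(a)$.
\end{proof}

The integrals in the theorem are the standard ones used in
Ref.~\cite{RS}, and can be evaluated as in Ref.~\cite{DD}.

With all states summed, a gluon contributes a factor $20$ to $\Pi$, a
quark $16$ and the $W$ boson $7$. For
\begin{equation}
 d\,g\to W\,b\,\overline b\,u+(n-1)\,g
\end{equation}
and its crossings, we have $\Pi=7\cdot16^4\cdot20^n$, and the cost is
\begin{equation}
 O(n^3\,20^n).
\end{equation}
The process of Ref.~\cite{RS} is the case $n=1$. Trading gluons for
quarks only lowers $\Pi$, so every subprocess with $N$ legs costs
$O(N^3\,20^N)$. At fixed helicities the bound is $O(N^3\,12^N)$. This
one-loop base lies below the base $17$ reported for the tree-level
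color sum in multiplet bases~\cite{BFS}. Table~\ref{tab:bases} compares
our bounds with a separate reduction of each state.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
Gluon states summed & $\sigma$ & Separate reductions, $4\sigma$
 & This work, $\sigma+4$\\\hline\hline
helicities & 2 & 8 & 6\\
colors & 8 & 32 & 12\\
colors and helicities & 16 & 64 & 20
\end{tabular}
\caption{Growth factor per additional gluon, up to powers of $n$. The
third column counts only the box coefficients that separate reductions
would handle. The last column bounds all arithmetic operations.}
\label{tab:bases}
\end{table}

Part (ii) also covers the one-loop input of an NNLO calculation. Once
the list of amplitudes is known, the square of the finite part costs
$O(\prod_i\sigma_i)$ further operations. The same is true for an
interference with a color or spin operator that acts on a bounded
number of legs. The list has of order $16^n$ entries, so the base for
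this task cannot be lowered beyond $16$. Our average cost per amplitude
is $O(n^3(5/4)^n)$, although the reduction of a single amplitude
involves of order $4^n$ boxes.

\section{Conclusions}
\label{sec:conclusions}

We have extended the color- and spin-summed virtual corrections of
Ref.~\cite{RS} to an algorithm for $Wb\overline b$ production with any
number of partons. It keeps the bottom mass and all color contributions
exactly. Its cost grows by a factor of $20$ per gluon, and the same
bound holds for the simultaneous evaluation of all one-loop amplitudes.

These are asymptotic bounds in exact arithmetic. The constants are
large, the recursion stores $O(\Pi)$ numbers, and we make no claim that
it outperforms existing programs at the multiplicities used today. The
division step inverts the pentagon determinants of
eq.~\eqref{eq:generic}, and we have not analyzed rounding errors near
their zeros. It also remains open whether the exact one-loop base can
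be lowered from $20$ to the value $17$ required by the tree-level
input.

\end{document}
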